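\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\L{\mathbb L}
\def\OO{{\mathcal O}}
\def\LL{{\mathcal L}}
\def\mm{{\mathfrak m}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{quoted}{Valuative Nagata inequality}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Poincar\'e series of valuations on normal singularities and on functions in
three variables}
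\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a subfield $\K$ of $\C$, we determine all normal singularities over $\K$ on which
the Poincar\'e series of every divisorial (or every curve) valuation is a finite
product/ratio of binomials $1-t^m$. They are the factorial surface singularities of
multiplicity at most four; over $\C$, only the plane and $E_8$. We also show that in
three variables the series of a divisorial valuation need not be rational: its volume
can be an algebraic number of arbitrarily large degree.
\end{abstract}

\section{Introduction}\label{sect:intro}
Let $\K$ be a subfield of $\C$. Throughout, $(R,\mm)$ is a complete normal Noetherian
local $\K$-algebra of dimension $d\ge 2$ with residue field $\K$. By a valuation on
$R$ we mean a map $\nu:R\to\Z_{\ge0}\cup\{+\infty\}$ such that
\begin{enumerate}
\item[1)] $\nu(0)=+\infty$, and $\nu(f)>0$ exactly for $f\in\mm$;
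\item[2)] $\nu(f+g)\ge\min\{\nu(f),\nu(g)\}$;
\item[3)] $\nu(fg)=\nu(f)+\nu(g)$.
\end{enumerate}
Put $J_\nu(v)=\{f:\nu(f)\ge v\}$. The graded algebra and the Poincar\'e series of
$\nu$ are
$$
\gr_\nu R=\bigoplus_{v\ge0}J_\nu(v)/J_\nu(v+1),\qquad
P_\nu(t)=\sum_{v\ge0}\dim_\K\bigl(J_\nu(v)/J_\nu(v+1)\bigr)\,t^v .
$$
A series is called {\em cyclotomic} if it is a finite product
$\prod_m(1-t^m)^{s_m}$ with $s_m\in\Z$.

For $R=\C[[x,y]]$, the series of a curve valuation is the monodromy zeta function of
the curve \cite{FAA}; for several branches one obtains the Alexander polynomial
\cite{Duke}. The series of a divisorial valuation was found in \cite{Galindo}. These
series are cyclotomic, and by \cite{Inv,CMH} so are the corresponding ones on the
surface singularity $E_8$. Recently Campillo, Delgado and Gusein-Zade \cite{CDG}
showed that the series of curve and divisorial valuations on $\K[[x,y]]$ are
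cyclotomic for every $\K$, although the topological method behind the complex results
is not available there. (Generating sequences over an arbitrary residue field had been
constructed in \cite{CV}, following \cite{Spiv}.) One would like to know which
property of the plane is responsible for these formulae, and what is left of them in
more variables.

Here we show that the property is unique factorization in dimension two. By
Theorem~\ref{theo:main}, the series of all divisorial valuations on $R$ (or of all
curve valuations) are cyclotomic if and only if
\begin{center}
\em $d=2$, the ring $R$ is factorial, and its multiplicity is at most $4$.
\end{center}
In this case all the algebras $\gr_\nu R$ are complete intersections. In every other
case some $P_\nu$ has a zero in the open unit disc. Over $\C$ the two known cases, the
plane and $E_8$, are therefore the only ones. Over $\Q$ there are non-rational
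examples, and the answer depends on the arithmetic of curves of genus one. On any
factorial surface singularity we express every $P_\nu$ through one explicit series
(Theorem~\ref{theo:formula}).

A weaker property than being cyclotomic is being rational. It forces the volume
$$
\vol(\nu)=\lim_{n\to\infty}\frac{d!}{n^d}\dim_\K R/J_\nu(n),
$$
introduced in \cite{ELS}, to be a rational number. Divisorial valuations on surfaces
have rational volume \cite{CS}. K\"uronya \cite{Kur} constructed a divisorial
valuation in four variables with irrational volume. In three variables an example
with a non-Noetherian graded algebra was given in \cite{CGP}, but we know of no
earlier example with irrational volume. By Theorem~\ref{theo:three}, {\em every real
multiquadratic number field is generated by the volume of a divisorial valuation on}
$\C[[x_1,x_2,x_3]]$. The series of these valuations have the unit circle as a natural
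boundary.

The necessity of factoriality is proved by perturbing multiple covers of a branch,
which makes the symbolic powers of its ideal visible in a Poincar\'e series. The
sufficiency uses MacLane's augmented valuations \cite{MacLane}, with prime elements in
the role of key polynomials. Theorem~\ref{theo:three}, and only this theorem, depends
on a very recent result: the valuative form of Nagata's conjecture, proposed in
\cite{DHKRS} and proved in the range needed here by Tevelev \cite{Tev}, following
\cite{OAI}. One use of it gives a quadratic irrationality. Our point is that the
construction can be repeated, although the graded algebras are no longer finitely
generated after the first step.

The paper is organized as follows. Section~\ref{sect:valuations} compares curve and
divisorial valuations. In Section~\ref{sect:symmetry}, factoriality is deduced from a
symmetry of the series. Sections~\ref{sect:initial} and~\ref{sect:formula} treat
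valuations on a factorial surface singularity. The classification is completed in
Section~\ref{sect:main}. Section~\ref{sect:three}, which is independent of the
preceding ones, deals with three variables.

\section{Curve and divisorial valuations on a normal singularity}\label{sect:valuations}
A valuation on $R$ is {\em divisorial} if it is finite on $R\setminus\{0\}$, its group
of values is $\Z$, and its residue field has transcendence degree $d-1$ over $\K$. By
Abhyankar's theorem this field is finitely generated over $\K$.

A {\em branch} $C$ is given by a prime ideal $\pp\subset R$ with $\dim R/\pp=1$. The
normalization of $R/\pp$ is $\L[[\tau]]$, where $\ell=[\L:\K]<\infty$. The order in
$\tau$ defines the {\em curve valuation} $\nu_C$, and we write
$P_C(t)=\sum a_vt^v$ for its series. The algebra $\gr_{\nu_C}R$ is the subalgebra of
$\L[\tau]$ spanned by the leading terms of the elements of $R/\pp$. Thus $a_v=\ell$
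for large $v$. We call $C$ {\em admissible} if $R_\pp$ is regular. Admissible branches
always exist, and for $d=2$ every branch is admissible.

\begin{definition}
Put $a_v=0$ for $v<0$, and let $F$ be the largest integer with $a_F<\ell$. The series
$P_C$ is {\em symmetric} (cf.~\cite{CDK}) if
\begin{equation}\label{eq:sym}
a_v+a_{F-v}=\ell\quad\text{for all }v\in\Z .
\end{equation}
\end{definition}

Equivalently, the polynomial $(1-t)P_C(t)$ is palindromic. Its value at $t=1$ is
$\ell\neq0$. Hence, if $P_C$ is cyclotomic, this polynomial is a product of cyclotomic
polynomials of orders greater than $1$, and $P_C$ is symmetric.

We shall often use Chevalley's lemma: if ideals $I_1\supset I_2\supset\cdots$ of $R$
have intersection $I$, then, for each $N$, one has $I_n\subset I+\mm^N$ for large $n$.

\subsubsection*{Coordinates along a branch.}
Let $C$ be admissible. Take a resolution of $\Spec R$ which is an isomorphism over the
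regular locus, and blow up points until the strict transform of $C$ is regular. At its
closed point choose regular parameters $\tau,z_1,\dots,z_{d-1}$ in which it is given by
$z=0$. We get a local inclusion
\begin{equation}\label{eq:chart}
R\subset\L[[\tau,z_1,\dots,z_{d-1}]],\qquad R\cap(z)^j=\pp^{(j)},
\end{equation}
where $\pp^{(j)}=R\cap\pp^jR_\pp$. The $z_i$ lie in $R_\pp$, so there is
$h\in R\setminus\pp$ with $hz_i\in R$ for all $i$.

\begin{lemma}\label{lemma:limit}
Assume that no series of a divisorial valuation on $R$ vanishes in the disc $|t|<1$.
Then $P_C$ is cyclotomic for every admissible branch $C$.
\end{lemma}

\begin{proof}
The monomial valuation $\nu_N$ with $\nu_N(\tau)=1$, $\nu_N(z_i)=N$ is divisorial on
$R$, and $J_{\nu_N}(v)=J_{\nu_C}(v)$ for $v\le N$. The coefficient of $t^v$ in any
$P_\nu$ is at most $\dim_\K R/\mm^{v+1}$, which grows polynomially. Therefore
$P_{\nu_N}\to P_C$ uniformly on compact subsets of the disc. By Hurwitz's theorem,
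$P_C$ has no zeros there. The polynomial $(1-t)P_C(t)$ has integer coefficients and
constant term $1$. Its inverse roots are thus algebraic integers all of whose
conjugates lie in the closed unit disc. By Kronecker's theorem they are roots of unity.
\end{proof}

\section{The symmetry of the Poincar\'e series and unique factorization}\label{sect:symmetry}

\begin{theorem}\label{theo:sym}
If $P_C$ is symmetric for every admissible branch $C$, then $d=2$ and $R$ is factorial.
\end{theorem}

Fix an admissible branch $C$ and coordinates (\ref{eq:chart}). We shall substitute
powers of a variable $s$ for the coordinates, obtaining homomorphisms
$\Phi:R\to\L[[s]]$. Let $A_\Phi\subset\L[s]$ be the $\K$-algebra spanned by the leading
terms of the elements of $\Phi(R)$. The ring $\L[[s]]$ is a finite $R$-module, so
$\Phi(R)$ is closed in it. If $A_\Phi$ contains $\L s^v$ for all large $v$, it follows
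that $\ker\Phi$ defines a branch with normalization $\L[[s]]$ and graded algebra
$A_\Phi$.

\begin{lemma}\label{lemma:dim3}
If $d\ge3$, there is an admissible branch whose series is not symmetric.
\end{lemma}

\begin{proof}
Take a large $N\equiv1\pmod 3$ and define $\Phi$ by
$$
\tau=s^3,\qquad z_1=s^N,\qquad z_2=s^{N+1},\qquad z_i=0\quad(i>2).
$$
One has $\Phi(g)\equiv g(s^3,0)\pmod{s^N}$. Hence $A_\Phi$ is zero in the degrees
$v<N$ not divisible by $3$. For large $N$ it contains a finite set of generators of
$\gr_{\nu_C}R$ (with $\tau=s^3$), and therefore the whole of this algebra. It also
contains the leading terms of $\Phi(hz_1)$ and $\Phi(hz_2)$, of degrees $N+3\nu_C(h)$
and $N+1+3\nu_C(h)$. So it contains $\L s^v$ for all $v\ge N+c$, with $c$ independent
of $N$.

We get a branch with $F<N+c$. For large $N$ it is admissible, since a fixed element of
the ideal of the singular locus which is not in $\pp$ is not in $\ker\Phi$. For this
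branch the sum $\sum_{v\ge0}(\ell-a_v)$ is at least $\frac23\ell(N-1)$. If
(\ref{eq:sym}) held, the sum would be $\frac12\ell(F+1)\le\frac12\ell(N+c)$. This is
impossible for large $N$.
\end{proof}

Now let $d=2$. Write elements of $R$ as $g=\sum_jg_j(\tau)z^j$ and put
$$
M_j=\{g_j:g\in\pp^{(j)}\}\subset\L[[\tau]].
$$
This is a module over $M_0=R/\pp$, isomorphic to $\pp^{(j)}/\pp^{(j+1)}$. It is non-zero
because $(hz)^j\in\pp^{(j)}$, so it contains all series of sufficiently high order. Let
$\gr M_j\subset\L[\tau]$ be the span of its leading terms, and let $a^{(j)}_w$,
$w\in\Z$, be the dimension of the part of degree $w$.

\begin{lemma}\label{lemma:cover}
Fix $k\ge2$. For all large $N$ prime to $k$, the substitution $\tau=s^k$, $z=s^N$
defines a branch whose series has the coefficients
$$
a_{jN+kw}=a^{(j)}_w\qquad(0\le j<k,\ w\in\Z).
$$
\end{lemma}

\begin{proof}
We show that $A_\Phi$ equals $A'=\bigoplus_{j<k}s^{jN}\gr M_j$, where $\tau=s^k$.

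If $g\in\pp^{(j)}$ and $k\ord g_j<N$, the leading term of $\Phi(g)$ is that of
$g_j(s^k)s^{jN}$. Hence, for large $N$, the algebra $A_\Phi$ contains generators of the
algebra $\gr M_0$ and of the $\gr M_0$-modules $s^{jN}\gr M_j$, $j<k$. Thus
$A'\subset A_\Phi$.

Choose $c$ with $\tau^c\L[[\tau]]\subset M_j$ for all $j<k$. The ideals
$R\cap(\tau^n,z^j)$, $n\ge1$, have intersection $\pp^{(j)}$. By Chevalley's lemma there
is $c'\ge c$ with $R\cap(\tau^{c'},z^j)\subset\pp^{(j)}+\mm^{c+k}$ for all $j<k$. For
$g\in\mm^{c+k}$ and $j<k$ one has $\ord g_j\ge c$. Consequently, for $g\in R$ and $j<k$,
\begin{equation}\label{eq:approx}
\ord g_i\ge c'\ \text{ for all }i<j\quad\Longrightarrow\quad g_j\in M_j .
\end{equation}
Let $N\ge kc'$, and let $\Phi(g)$ have order $v=jN+kw$ with $0\le j<k$. If $v\ge kN$,
then $w\ge N/k\ge c$, and the leading term lies in $A'$. Let $v<kN$. The summands
$g_i(s^k)s^{iN}$ with $i\ge k$ have order at least $kN$, and the non-zero ones with
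$i<k$ have orders distinct modulo $k$. So the leading term is that of $g_j(s^k)s^{jN}$,
and for $i<j$ one has $k\ord g_i+iN>v\ge jN$, whence $\ord g_i\ge c'$. By
(\ref{eq:approx}) the leading term lies in $A'$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{theo:sym}}]
By Lemma~\ref{lemma:dim3}, $d=2$. We have to show that an arbitrary prime $\pp$ of
height one is principal.

Let $F_j$ be the largest $w$ with $a^{(j)}_w<\ell$. For the branch of
Lemma~\ref{lemma:cover} with $N$ large, $F=(k-1)N+kF_{k-1}$. Taking $k=i+j+1$, its
symmetry gives
\begin{equation}\label{eq:dual}
a^{(i)}_w+a^{(j)}_{F_{i+j}-w}=\ell\qquad(i,j\ge0,\ w\in\Z).
\end{equation}
(For $i=j=0$ this is the symmetry of $P_C$ itself.) Put $m_j=F_j-F_0$. Comparing the
cases $(0,j)$ and $(0,0)$ of (\ref{eq:dual}), one finds
$$
a^{(j)}_w=a^{(0)}_{w-m_j}.
$$
Substituting this in (\ref{eq:dual}), one sees that the sequence $a^{(0)}_w$ is
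invariant under the shift by $m_{i+j}-m_i-m_j$. It vanishes for $w<0$ and is not zero,
so $m_{i+j}=m_i+m_j$. Thus $m_j=jm_1$.

Choose $f\in\pp$ with $\ord f_1=m_1$. The submodule $f_1^jM_0\subset M_j$ has the same
codimension in $\L[[\tau]]$ as $M_j$, so the two coincide. This means that
$\pp^{(j)}=(f^j)+\pp^{(j+1)}$. Hence $\pp=(f)+\pp^{(j)}$ for every $j\ge1$. Since
$\bigcap_j\pp^{(j)}=0$, Chevalley's lemma gives $\pp\subset(f)+\mm^N$ for every $N$.
Therefore $\pp=(f)$.
\end{proof}

\section{The initial valuation of a factorial surface singularity}\label{sect:initial}
In this section and the next one, $d=2$ and $R$ is factorial. Over $\C$ these rings were
classified by Brieskorn \cite{Bri}, and the rational ones over other fields by Lipman
\cite{Lip}; a non-rational example is due to Salmon \cite{Sal}. We derive what we need
from the following standard facts (\cite[Chapter~4]{KM}, \cite{Saito}). Over an
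algebraically closed field of characteristic zero, a Gorenstein log canonical surface
singularity is regular, Du Val, simple elliptic, or a cusp. A simple elliptic
singularity of degree $\delta$ has multiplicity $\max\{2,\delta\}$. The ring of sections
of a line bundle of degree $\delta\ge1$ on a curve of genus one is a complete
intersection if $\delta\le4$.

\begin{proposition}\label{prop:initial}
There is a divisorial valuation $\nu_0$ on $R$ such that $G_0=\gr_{\nu_0}R$ is finitely
generated, of dimension two, and all its homogeneous primes of height one are principal.
Moreover, one of the following holds.
\begin{enumerate}
\item[{\rm I.}] The multiplicity of $R$ is at most $2$, and $G_0$ is a polynomial ring
or a quasihomogeneous hypersurface.
\item[{\rm II.}] $G_0=\bigoplus_{n\ge0}H^0(E,\LL^n)$, where $E$ is a smooth curve of
genus one over $\K$ and $\LL$ generates $\Pic E$. With $\delta=\deg\LL$, the
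multiplicity of $R$ is $\max\{2,\delta\}$ and
\begin{equation}\label{eq:P0}
P_{\nu_0}(t)=\frac{1+(\delta-2)t+t^2}{(1-t)^2}\,.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
If $R$ is regular, take the $\mm$-adic order. Otherwise let $Y\to\Spec R$ be a
resolution whose reduced exceptional divisor $E$ has normal crossings. The curve $E$ is
geometrically connected, because $R\otimes\K'$ is normal and local for every finite
extension $\K'$ of $\K$. So $H^0(\OO_E)=\K$. For $I=\OO_Y(-E)$ the exponential gives
exact sequences $0\to I/I^n\to\OO_{nE}^*\to\OO_E^*\to1$. Take cohomology and pass to the
limit, using the theorem on formal functions and Grothendieck's existence theorem. One
obtains the exact sequence
\begin{equation}\label{eq:pic}
0\to H^1(Y,\OO_Y(-E))\to\Pic Y\to\Pic E\to0 .
\end{equation}

Since $R$ is factorial, $\Pic Y$ is generated by the components of $E$. Their
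intersection matrix is non-degenerate, so a line bundle on $Y$ of degree zero on all of
them is trivial. By (\ref{eq:pic}), the same is true for line bundles on $E$, and
$H^1(Y,\OO_Y(-E))=0$. By duality $H^1_E(Y,\omega_Y(E))=0$. Hence every section of
$\omega_Y$ over $Y\setminus E$ has at most simple poles along $E$. The canonical module
of $R$ is free, again by factoriality. So $R$ is Gorenstein and log canonical, and over
the algebraic closure of $\K$ it is a cusp, simple elliptic, or Du Val.

{\em Cusps do not occur.} For a cusp, the identity component of the Picard scheme of $E$
is a one-dimensional torus $T$, and $T(\K)$ is infinite. If $E$ has a closed point of
degree $m$, the $m$-th power of each element of $T(\K)$ is represented by a line bundle
on $E$. This gives non-trivial line bundles of degree zero on all components, a
contradiction.

{\em The simple elliptic case.} Let $Y$ be the minimal resolution, so that $E$ is smooth
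of genus one. Put $\LL=\OO_Y(-E)|_E$ and $\nu_0=\ord_E$. For $n\ge1$ one has
$H^1(E,\LL^n)=0$, and therefore $H^1(Y,\OO_Y(-nE))=0$. This gives the description of
$G_0$, and (\ref{eq:P0}) follows from the Riemann--Roch theorem. By (\ref{eq:pic}), $\LL$
generates $\Pic E$. So each closed point of $E$ is the divisor of a section of some
$\LL^n$, and this section generates the corresponding prime of $G_0$.

{\em The Du Val case.} For a finite Galois extension $\K'$ of $\K$ one has
$R\otimes\K'=\K'[[x,y,z]]/(H)$, with $H$ the usual quasihomogeneous normal form. (For
$H=xy-z^{n+1}$ we give $x$ and $y$ equal weights.) The valuation defined by the weights
is intrinsic. For the types $D$ and $E$ it corresponds to the trivalent vertex of the
dual graph. For the type $A$ it corresponds to the middle curve of the chain, or to the
blow-up of its middle node. Hence its ideals are Galois invariant and descend to $R$.

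We get a valuation $\nu_0$ with $G_0\otimes\K'=\K'[x,y,z]/(H)$. So
$G_0=\K[x,y,z]/(H_0)$ with the same weights and, lifting the generators,
$R=\K[[x,y,z]]/(H_0+\text{terms of higher weight})$. The Jacobian ideal of a simple
singularity contains all monomials of weight greater than that of $H_0$. Therefore the
higher terms can be removed one weight after another by changes of coordinates over
$\K$, and $R$ is the completion of $G_0$. A homogeneous prime of height one of the normal
ring $G_0$ extends to a divisorial, hence principal, ideal of $R$. Completion preserves
the minimal number of generators, so the prime is principal.
\end{proof}

\section{The Poincar\'e series of a valuation on a factorial surface
singularity}\label{sect:formula}

\begin{theorem}\label{theo:formula}
Let $\nu$ be a divisorial or a curve valuation on $R$. There are graded domains
$G_i=(G_{i-1}/(\varphi_i))[u_i]$, $i=1,\dots,n$, where $\varphi_i\ne0$ is homogeneous and
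$u_i$ is a new variable, such that, up to rescaling of the degrees,
\begin{enumerate}
\item[{\rm 1)}] $\gr_\nu R=G_n$ if $\nu$ is divisorial;
\item[{\rm 2)}] $\gr_\nu R=G_n/(\varphi_{n+1})$, with $\varphi_{n+1}\ne0$ homogeneous,
if $\nu$ is a curve valuation.
\end{enumerate}
Consequently, for some positive integers $r,a,\alpha_i,\beta_i$,
\begin{equation}\label{eq:formula}
P_\nu(t^r)=P_{\nu_0}(t^a)\prod_{i=1}^n\frac{1-t^{\alpha_i}}{1-t^{\beta_i}}\,,
\end{equation}
with the additional factor $1-t^{\alpha_{n+1}}$ in the second case.
\end{theorem}

The proof needs three lemmas. In them, $\mu$ is a valuation, finite on $R\setminus\{0\}$,
such that $G=\gr_\mu R$ is finitely generated of dimension two. We write $\ini_\mu g$ for
the initial form of $g$. By Chevalley's lemma, the ideals $J_\mu(v)$ define the
$\mm$-adic topology. If the initial forms of $x_1,\dots,x_e\in\mm$ generate $G$, every
element of $J_\mu(v)$ is a convergent $\K$-linear combination of monomials in the $x_i$
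of value at least $v$.

\begin{lemma}\label{lemma:hensel}
If $g$ is a prime element of $R$, then $\ini_\mu g$ vanishes at exactly one point of
$\Proj G$.
\end{lemma}

\begin{proof}
The Rees algebra $\mathcal R=\bigoplus_{v\ge0}J_\mu(v)T^v$ is generated over $R$ by the
$x_iT^j$, $j\le\mu(x_i)$. The kernel of $\mathcal R\to G$ contains $\mm\mathcal R$. It is
contained in the radical of $\mm\mathcal R$, because $J_\mu(v+N)\subset\mm J_\mu(v)$ for
$N\ge\max_i\mu(x_i)$. So the zero set of $\ini_\mu g$ is the closed fibre of
$\Proj\mathcal R/(gT^{\mu(g)})$.

Since $gR\cap J_\mu(v)=gJ_\mu(v-\mu(g))$, the ring $\mathcal R/(gT^{\mu(g)})$ coincides in
the degrees $v\ge\mu(g)$ with the image of $\mathcal R$ in the domain $(R/(g))[T]$. Its
$\Proj$ is therefore integral, and proper and birational over the complete
one-dimensional local domain $R/(g)$. Such a scheme is finite over $R/(g)$ and has a
single closed point.
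\end{proof}

\begin{lemma}\label{lemma:augment}
Let $\varphi=\ini_\mu f$ be a prime element of $G$, let $B=G/(\varphi)$, and let
$\beta>\mu(f)$ be an integer. There is a valuation $\mu'\ge\mu$, finite on
$R\setminus\{0\}$, with $\gr_{\mu'}R=B[u]$, where $u=\ini_{\mu'}f$ has degree $\beta$. If
a valuation $\nu$ satisfies $\nu\ge\mu$ and $\nu(f)\ge\beta$, then $\nu\ge\mu'$.
\end{lemma}

\begin{proof}
Choose $e_0=1,e_1,e_2,\ldots\in R$ whose initial forms give a basis of $B$. The initial
forms of the $e_if^j$ are a basis of $G$. So each $g\in R$ has a unique convergent
expansion $g=\sum c_{ij}e_if^j$ with $c_{ij}\in\K$, and $\mu(g)$ is the least value of a
term. Put
$$
\mu'(g)=\min\{\mu(e_i)+j\beta:\ c_{ij}\ne0\}.
$$
In the expansion of $e_ie_{i'}$, all terms have $\mu'\ge\mu(e_i)+\mu(e_{i'})$, and the
inequality is strict for those with $j>0$. Hence $\mu'$ defines a multiplicative
filtration with graded algebra $B[u]$. This is a domain, so $\mu'$ is a valuation. The
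inequality $\nu\ge\mu'$ holds for each term of an expansion, and thus for its sum.
\end{proof}

The next lemma is the point where factoriality is used.

\begin{lemma}\label{lemma:principal}
In the situation of Lemma~\ref{lemma:augment}, let $\qq\ne0$ be a homogeneous prime of
$B[u]$ with $\qq\cap B=0$. Then $\qq$ is generated by a homogeneous polynomial monic in
$u$.
\end{lemma}

\begin{proof}
Let $B^\circ$ be obtained from $B$ by inverting all non-zero homogeneous elements. By
division with remainder, $\qq B^\circ[u]$ is generated by a homogeneous monic polynomial
$\psi$. Choose a homogeneous $b\in B\setminus\{0\}$ with $b\psi\in\qq$, and write
$b\psi=\ini_{\mu'}g$. Decompose $g$ into prime factors. The initial form $\chi$ of one of
them lies in $\qq$.

The ideal $B_+B[u]$ is a point of $\Proj B[u]$ different from $\qq$. By
Lemma~\ref{lemma:hensel}, applied to $\mu'$, it does not contain $\chi$. So $\chi$ has a
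term $cu^m$ with $c\in\K^*$, and by homogeneity this is its highest term in $u$. In
$B^\circ[u]$ the polynomial $\chi$ divides $\psi$ and is divisible by $\psi$. Therefore
$\psi=\chi/c$ belongs to $B[u]$. Division by $\psi$ in $B[u]$ now gives $\qq=(\psi)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{theo:formula}}]
Let the initial forms of $x_1,\dots,x_e\in\mm$ generate $G_0$. Replace $\nu$ by a
multiple $r\nu$ so that $a=\min_i\nu(x_i)/\nu_0(x_i)$ is an integer, and put
$\mu_0=a\nu_0$. Then $\mu_0\le\nu$, with equality on some $x_i$.

Suppose that $\mu_i\le\nu$ with $\gr_{\mu_i}R=G_i$ has been constructed. Let $\qq_i$ be
the kernel of the natural map $G_i\to\gr_\nu R$. It is a homogeneous prime, spanned by
the initial forms of the $g$ with $\nu(g)>\mu_i(g)$. We keep the inductive hypothesis
that $\qq_i$ is principal. For $i=0$ this follows from Proposition~\ref{prop:initial},
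since $\qq_0$ is not the irrelevant ideal.

If $\qq_i=0$, then $\nu=\mu_i$ and we stop; this is the case 1). Otherwise
$\qq_i=(\varphi_{i+1})$, and the one-dimensional domain $B_i=G_i/\qq_i$ embeds in
$\gr_\nu R$. Put $\alpha_{i+1}=\deg\varphi_{i+1}$. Among the $f\in R$ with
$\ini_{\mu_i}f=\varphi_{i+1}$, choose one with the largest value
$\beta_{i+1}=\nu(f)\le+\infty$. Such an element exists. Indeed, let
$\pp=\{g:\nu(g)=+\infty\}$. By Chevalley's lemma,
$J_\nu(v)\subset\pp+J_{\mu_i}(\alpha_{i+1}+1)$ for large $v$. So, if the values $\nu(f)$
are unbounded, some $f$ lies in $\pp$.

If $\beta_{i+1}=+\infty$, the expansion from the proof of Lemma~\ref{lemma:augment} shows
that $\gr_\nu R=B_i$, and we stop; this is the case 2). Otherwise that lemma gives
$\mu_{i+1}\le\nu$ with $G_{i+1}=B_i[u_{i+1}]$. As $\qq_{i+1}\cap B_i=0$,
Lemma~\ref{lemma:principal} shows that $\qq_{i+1}$ is zero or generated by a monic
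polynomial $\varphi_{i+2}$.

It remains to see that the process stops. The degree of $\varphi_{i+2}$ in $u_{i+1}$ is at
least $2$. For suppose that $\varphi_{i+2}=u_{i+1}-b$ with $b\in B_i$, and represent $b$
by an element $g\in J_{\mu_i}(\beta_{i+1})$. Then $\ini_{\mu_i}(f-g)=\varphi_{i+1}$ and
$\nu(f-g)>\beta_{i+1}$, against the choice of $f$. So $B_{i+1}$ is a free $B_i$-module of
rank at least $2$. If the process were infinite, the dimensions of the homogeneous parts
of the $B_i$ would be unbounded. But a ratio of two elements of $B_i$ of the same degree
is algebraic over $\K$ and lies in the residue field of $\nu$. This field is finitely
generated, so the algebraic closure of $\K$ in it has finite degree, which bounds those
dimensions.
\end{proof}

\begin{example}
Take the branch $(\tau^4,c\tau^6+\tau^7)$, with $c\in\C$ generic, on $R=\R[[x,y]]$, which
is considered in \cite{CDG}. Here $r=1$ and $a=4$. The first two elements $f$ are $y$ and
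$(y^2-c^2x^3)(y^2-\bar c^2x^3)$, and the third is the real equation of the branch. One
has $(\alpha_1,\beta_1)=(4,6)$, $(\alpha_2,\beta_2)=(24,25)$, $\alpha_3=50$, and
(\ref{eq:formula}) gives the series found there:
$$
\frac{(1-t^{24})(1-t^{50})}{(1-t^4)(1-t^6)(1-t^{25})}\,.
$$
\end{example}

\section{Singularities with cyclotomic Poincar\'e series}\label{sect:main}
We return to an arbitrary $R$ as in Section~\ref{sect:intro}. A graded algebra is called a
complete intersection if it is the quotient of a positively graded polynomial ring in
finitely many variables by a homogeneous regular sequence.

\begin{theorem}\label{theo:main}
The following conditions are equivalent.
\begin{enumerate}
\item[{\rm 1)}] The series of every divisorial valuation on $R$ is cyclotomic.
\item[{\rm 2)}] The series of every curve valuation on $R$ is cyclotomic.
\item[{\rm 3)}] No series of a divisorial valuation on $R$ vanishes in the disc $|t|<1$.
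\item[{\rm 4)}] For every curve or divisorial valuation $\nu$, the algebra $\gr_\nu R$ is
a complete intersection.
\item[{\rm 5)}] The ring $R$ is factorial, of dimension $2$ and of multiplicity at most
$4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 5). By Proposition~\ref{prop:initial}, $G_0$ is a complete intersection. This
property is preserved by factoring out a homogeneous non-zero-divisor and by adding a
variable. So Theorem~\ref{theo:formula} gives 4). Clearly 4) implies 1) and 2), and 1)
implies 3).

Assume 2) or 3). Then $P_C$ is cyclotomic for all admissible $C$; under 3) this is
Lemma~\ref{lemma:limit}. These series are symmetric, so by Theorem~\ref{theo:sym} the ring
$R$ is factorial of dimension $2$. If its multiplicity were at least $5$, we would be in
Case II of Proposition~\ref{prop:initial} with $\delta\ge5$. The series (\ref{eq:P0})
would have a zero in the interval $(-1,0)$. By (\ref{eq:formula}), each $P_C$ would vanish
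somewhere in the disc and would not be cyclotomic. Hence 5) holds.
\end{proof}

By \cite{Bri,Lip}, the only complete two-dimensional factorial local $\C$-algebras with
residue field $\C$ are the two below. Zeta functions of local monodromies are cyclotomic.
So one obtains a converse to the results of \cite{FAA,CMH}.

\begin{corollary}
For $\K=\C$, the conditions of Theorem~\ref{theo:main} hold exactly for $\C[[x,y]]$ and
$\C[[x,y,z]]/(x^2+y^3+z^5)$. On any other normal complex singularity of dimension at least
two, there is a branch whose Poincar\'e series is not a monodromy zeta function.
\end{corollary}

\begin{example}
Let $R$ be the completed cone over a smooth plane cubic $E$ defined over $\Q$. The sequence
(\ref{eq:pic}) does not require factoriality, and here its first term vanishes. So $R$ is
factorial if and only if $\OO_E(1)$ generates $\Pic E$. Selmer's cubic
$3x^3+4y^3+5z^3=0$ has no rational point, and the group of rational points of its Jacobian
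is trivial (see \cite{Cas}). Hence its cone is factorial, and all curve and divisorial
valuations on it have cyclotomic series. On the cone over $x^3+y^3+z^3=0$ this fails,
although the two cones become isomorphic over $\C$.
\end{example}

\begin{remark}
Theorem~\ref{theo:main} concerns all valuations on a ring at once. For a single branch over
$\C$, the assertion that a cyclotomic series comes from a complete intersection is the
conjecture of \cite{CGM} on numerical semigroups (see \cite{Xing} for four generators). We
do not prove it. Over $\Q$ its analogue is false. If $\theta$ has degree $8$ over $\Q$, the
branch $\Q[[\tau,\theta\tau,\theta^2\tau,\theta^3\tau]]$ has the series $(1+t)^3/(1-t)$,
while the three quadratic relations of its graded algebra define a twisted cubic and do not
form a regular sequence.
\end{remark}

\section{The Poincar\'e series of divisorial valuations in three variables}\label{sect:three}
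In this section $\K$ is uncountable, for instance $\R$ or $\C$.

\begin{theorem}\label{theo:three}
Let $d\ge3$, and let $q_1,\dots,q_m\ge10$ be integers. Put
$$
\theta_0=1,\qquad\theta_i=q_i\bigl(1+\sqrt{q_i}\;\theta_{i-1}\bigr).
$$
There is a divisorial valuation $\nu$ on $\K[[x_1,\dots,x_d]]$ with
$\vol(\nu)=\theta_m^{-2}$. If $m\ge1$ and the $q_i$ are multiplicatively independent modulo
squares, then $\vol(\nu)$ generates the field $\Q(\sqrt{q_1},\dots,\sqrt{q_m})$ of degree
$2^m$, and the unit circle is a natural boundary of $P_\nu(t)$.
\end{theorem}

We use the following case of \cite[Theorem~C]{Tev}; see also the statement in
\cite[Section~1]{Rol}.

\begin{quoted}
Let $q\ge10$ be an integer, and let $\xi\in\C[u]$ be a very general polynomial of degree
less than $q$ with $\xi(0)=0$. Let $w$ be the monomial valuation with the weights $1$ and
$q$ in the coordinates $u$ and $Y-\xi(u)$. Then
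\begin{equation}\label{eq:nagata}
w(H)\le\sqrt q\,\deg H\quad\text{for all non-zero }H\in\C[u,Y].
\end{equation}
\end{quoted}

Here ``very general'' means outside countably many proper algebraic subsets. As $\K$ is
uncountable, one can take $\xi\in\K[u]$.

Let $A=\K[x_1,x_2,x_3]$. By a {\em chart} we mean generators $s,X,Y$ of the field
$\K(x_1,x_2,x_3)$ such that $x_1,x_2,x_3\in s\K[s,X,Y]$. A chart defines the valuation
$\nu=\ord_s$ on $A$, with residue field $\K(X,Y)$. Write $g\in A$ as $\sum_kg_k(X,Y)s^k$.
Put $J(n)=\{g\in A:\nu(g)\ge n\}$ and
$$
W_n=\{g_n:g\in J(n)\}\cong J(n)/J(n+1).
$$
Let $\K[X,Y]_{\le c}$ be the space of polynomials of degree at most $c$, for a real $c$.

\begin{definition}\label{def:type}
A chart has {\em type} $\lambda>0$ if
\begin{enumerate}
\item[1)] $W_n\subset X^{e_n}\K[X,Y]_{\le\lambda n}$ for all $n$, with some integers
$e_n\ge0$;
\item[2)] $\dim_\K A/J(n)=\lambda^2n^3/6+o(n^3)$.
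\end{enumerate}
\end{definition}

Thus the initial forms fill, asymptotically, the space of plane curves of degree
$\lambda n$. The number $\lambda$ may be irrational. The chart $x_1=s$, $x_2=sX$, $x_3=sY$
has type $1$.

\begin{proposition}\label{prop:step}
Suppose that a chart with the valuation $\nu$ has type $\lambda$, and let $q\ge10$ be an
integer. Then there is a chart of type
$$
\lambda'=\frac1q-\frac1{q+\lambda\sqrt q}=\frac{\lambda}{q(\sqrt q+\lambda)}
$$
whose valuation $\nu'$ satisfies $\nu'\le(q+\lambda\sqrt q)\,\nu$ on $A$.
\end{proposition}

\begin{proof}
Put $u=X-1$, and take $\xi\in\K[u]$ and $w$ satisfying (\ref{eq:nagata}). Note that
$w(X)=0$. Define the new chart by
$$
u=s',\qquad s=(s')^qX',\qquad Y-\xi(u)=(s')^qY' .
$$
We mark the objects attached to it with a prime. One has
\begin{equation}\label{eq:newval}
\nu'(g)=\min_k\bigl(qk+w(g_k)\bigr).
\end{equation}

{\em The upper bound.} Let $\nu(g)=k<+\infty$. By Condition 1) and (\ref{eq:nagata}),
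$w(g_k)\le\lambda k\sqrt q$. So $\nu'(g)\le(q+\lambda\sqrt q)k$, as claimed. Consequently
each $g\in J'(n)$ is divisible by $s^{e'_n}$, where
$e'_n=\lceil n/(q+\lambda\sqrt q)\rceil$. Now
$$
s^ku^b(Y-\xi(u))^c=(s')^{qk+b+qc}(X')^k(Y')^c .
$$
Hence the elements of $W'_n$ involve only the monomials $(X')^k(Y')^c$ with $k\ge e'_n$ and
$k+c\le n/q$. This gives
$$
W'_n\subset(X')^{e'_n}\K[X',Y']_{\le\lambda'n},
$$
which is Condition 1) for the new chart. Summing the dimensions, one gets
$\dim A/J'(n)\le(\lambda')^2n^3/6+O(n^2)$.

{\em The lower bound.} Filter $A/J'(n)$ by the images of the ideals $J(k)$. By
(\ref{eq:newval}), the map $g\mapsto g_k$ sends $J(k+1)+(J(k)\cap J'(n))$ into
$\{H:w(H)\ge n-qk\}$. Therefore
\begin{equation}\label{eq:layers}
\dim A/J'(n)\ \ge\sum_{0\le k\le n/q}\dim W_k\big/\{H\in W_k:w(H)\ge n-qk\}.
\end{equation}
Let $\varepsilon_k$ be the codimension of $W_k$ in $X^{e_k}\K[X,Y]_{\le\lambda k}$. By
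Condition 2), $\sum_{k\le n}\varepsilon_k=o(n^3)$. Put
$$
h(k)=\min\Bigl\{\lambda k,\ \frac{n-qk}{\sqrt q}\Bigr\}.
$$
The polynomials $X^{e_k}H$ with $\deg H<h(k)$ form a subspace of
$X^{e_k}\K[X,Y]_{\le\lambda k}$ of dimension at least $h(k)^2/2$. By (\ref{eq:nagata}), all
its non-zero elements have $w<n-qk$. So its intersection with $W_k$ injects into the $k$-th
quotient in (\ref{eq:layers}), and this quotient has dimension at least
$h(k)^2/2-\varepsilon_k$.

The graph of $h$ bounds a triangle with base $n/q$ and height
$\lambda n/(q+\lambda\sqrt q)$. Thus
$$
\sum_{0\le k\le n/q}\frac{h(k)^2}{2}
=\frac16\cdot\frac nq\cdot\frac{\lambda^2n^2}{(q+\lambda\sqrt q)^2}+O(n^2)
=\frac{(\lambda')^2n^3}{6}+O(n^2).
$$
The two bounds agree up to $o(n^3)$, which proves Condition 2).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{theo:three}}]
Let $d=3$. Start with the chart of type $1$ and apply Proposition~\ref{prop:step} with
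$q_1,\dots,q_m$. Since $1/\lambda'=q(1+\sqrt q/\lambda)$, we arrive at a chart of type
$1/\theta_m$. Its valuation lies between the order at the origin and a constant multiple of
it. So it extends to a divisorial valuation $\nu$ on $\K[[x_1,x_2,x_3]]$ with the same graded
algebra, and $\vol(\nu)=\theta_m^{-2}$. For $d>3$, extend $\nu$ monomially, giving the other
variables the value $1$. This divides $P_\nu$ by $(1-t)^{d-3}$ and preserves the volume.

Let the $q_i$ be independent modulo squares, and put
$K_i=\Q(\sqrt{q_1},\dots,\sqrt{q_i})$. We show by induction that an automorphism of $K_i$
fixing $\theta_i^2$ is trivial. One has
$$
\theta_i^2=q_i^2\bigl(1+q_i\theta_{i-1}^2\bigr)+2q_i^2\,\theta_{i-1}\sqrt{q_i}\,.
$$
Every automorphism preserves the decomposition $K_i=K_{i-1}\oplus K_{i-1}\sqrt{q_i}$, so one
fixing $\theta_i^2$ fixes both summands. By the first summand and the induction hypothesis it
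is trivial on $K_{i-1}$. By the second it fixes $\sqrt{q_i}$. Hence $\Q(\vol(\nu))=K_m$.

Finally, $P_\nu$ has integer coefficients and radius of convergence $1$. By the
P\'olya--Carlson theorem, it either belongs to $\Q(t)$ or has the unit circle as a natural
boundary. In the first case the number $\vol(\nu)=\lim_{t\to1-}(1-t)^dP_\nu(t)$ would be
rational.
\end{proof}

\begin{example}
For $m=1$ and $q_1=10$ one obtains the order in $s$ after the substitution
$$
x_1=s^{10}X,\qquad x_2=s^{10}X(1+s),\qquad x_3=s^{10}X\bigl(\xi(s)+s^{10}Y\bigr),
$$
where $\xi$ is a very general polynomial of degree $9$ without constant term. Its volume is
$(11-2\sqrt{10})/8100$.
\end{example}

\begin{remark}
All the volumes constructed here are algebraic. We do not know whether a divisorial valuation
in three variables can have transcendental volume. Our proof also leaves open whether
Theorem~\ref{theo:three} holds over $\Q$.
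\end{remark}

\begin{thebibliography}{99}

\bibitem{Bri} E.~Brieskorn. Rationale Singularit\"aten komplexer Fl\"achen. Invent. Math. 4
(1968), 336--358.

\bibitem{Duke} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. The Alexander polynomial of a plane
curve singularity via the ring of functions on it. Duke Math. J. 117 (2003), 125--156.

\bibitem{Inv} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. Poincar\'e series of a rational
surface singularity. Invent. Math. 155 (2004), 41--53.

\bibitem{CMH} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. Poincar\'e series of curves on
rational surface singularities. Comment. Math. Helv. 80 (2005), 95--102.

\bibitem{CDG} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. Poincar\'e series of valuations on
functions over a subfield of complex numbers. arXiv preprint, June 2025.

\bibitem{CDK} A.~Campillo, F.~Delgado, K.~Kiyek. Gorenstein property and symmetry for
one-dimensional local Cohen--Macaulay rings. Manuscripta Math. 83 (1994), 405--423.

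\bibitem{Cas} J.W.S.~Cassels. Lectures on Elliptic Curves. Cambridge University Press, 1991.

\bibitem{CGM} E.-A.~Ciolan, P.A.~Garc\'ia-S\'anchez, P.~Moree. Cyclotomic numerical
semigroups. SIAM J. Discrete Math. 30 (2016), 650--668.

\bibitem{CGP} V.~Cossart, C.~Galindo, O.~Piltant. Un exemple effectif de gradu\'e non
noeth\'erien associ\'e \`a une valuation divisorielle. Ann. Inst. Fourier 50 (2000), 105--112.

\bibitem{CS} S.D.~Cutkosky, V.~Srinivas. On a problem of Zariski on dimensions of linear
systems. Ann. of Math. 137 (1993), 531--559.

\bibitem{CV} S.D.~Cutkosky, P.A.~Vinh. Valuation semigroups of two-dimensional local rings.
Proc. London Math. Soc. 108 (2014), 350--384.

\bibitem{DHKRS} M.~Dumnicki, B.~Harbourne, A.~K\"uronya, J.~Ro\'e, T.~Szemberg. Very general
monomial valuations of $\mathbb P^2$ and a Nagata type conjecture. Comm. Anal. Geom. 25
(2017), 125--161.

\bibitem{ELS} L.~Ein, R.~Lazarsfeld, K.E.~Smith. Uniform approximation of Abhyankar valuation
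ideals in smooth function fields. Amer. J. Math. 125 (2003), 409--440.

\bibitem{Galindo} C.~Galindo. On the Poincar\'e series for a plane divisorial valuation. Bull.
Belg. Math. Soc. 2 (1995), 65--74.

\bibitem{FAA} S.M.~Gusein-Zade, F.~Delgado, A.~Campillo. On the monodromy of a plane curve
singularity and the Poincar\'e series of its ring of functions. Funct. Anal. Appl. 33 (1999),
56--57.

\bibitem{KM} J.~Koll\'ar, S.~Mori. Birational Geometry of Algebraic Varieties. Cambridge
University Press, 1998.

\bibitem{Kur} A.~K\"uronya. A divisorial valuation with irrational volume. J. Algebra 262
(2003), 413--423.

\bibitem{Lip} J.~Lipman. Rational singularities, with applications to algebraic surfaces and
unique factorization. Publ. Math. IH\'ES 36 (1969), 195--279.

\bibitem{MacLane} S.~MacLane. A construction for absolute values in polynomial rings. Trans.
Amer. Math. Soc. 40 (1936), 363--395.

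\bibitem{OAI} OpenAI. Nagata's conjecture for plane curves. Preprint, September 2026,
github.com/openai/math.

\bibitem{Rol} S.~Rollenske. Transforming local positivity: from minimal valuations to
irrational Seshadri constants. arXiv:2611.18289.

\bibitem{Saito} K.~Saito. Einfach-elliptische Singularit\"aten. Invent. Math. 23 (1974),
289--325.

\bibitem{Sal} P.~Salmon. Su un problema posto da P.~Samuel. Atti Accad. Naz. Lincei Rend. 40
(1966), 801--803.

\bibitem{Spiv} M.~Spivakovsky. Valuations in function fields of surfaces. Amer. J. Math. 112
(1990), 107--156.

\bibitem{Tev} J.~Tevelev. On OpenAI's proof of the Nagata conjecture. arXiv:2610.30050.

\bibitem{Xing} Y.~Xing. Cyclotomic numerical semigroups with four minimal generators.
arXiv:2611.41226.

\end{thebibliography}

\end{document}
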